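\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ex}{\mathbb E}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{H^{(1)}}
\newcommand{\imp}{$\Rightarrow$}
\DeclareMathOperator{\Atoms}{Atoms}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dist}{dist}

\title{Classicality of a noise via disjoint sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

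\begin{document}
\maketitle

\begin{abstract}
By a theorem of Tsirelson, which settles a problem of Feldman, a
noise-type Boolean algebra of $\sigma$-fields extends to a complete one
exactly when it is classical. We give a short elementary proof. The
difficult implication comes from an estimate of one expectation on a
finite product of probability spaces. No spectral theory is used, and
$L_2$ need not be separable.
\end{abstract}

\section*{Introduction}

A process with independent increments attaches a $\sigma$-field to every
Borel set of times, and disjoint sets get independent $\sigma$-fields.
In 1971 Feldman \cite[Problem~1.9]{Fe} asked whether every countably
additive family of $\sigma$-fields with this independence property is
classical, that is, generated by random variables that depend additively
on the set. Countable additivity matters here. Families indexed by
finite unions of intervals can be nonclassical, and even black, as
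Tsirelson and Vershik showed in 1998 \cite{TV}. A planar example arises
from critical percolation \cite{SS}.

Tsirelson answered Feldman's question affirmatively in 1999 \cite{Ts99},
by relating it to noise stability and sensitivity \cite{BKS}; see also
\cite[Section~6c]{Ts04}. His definitive result
\cite[Theorems~1.4 and~1.5]{Ts14} needs no parameter set. It
characterizes classical Boolean algebras of $\sigma$-fields in two ways,
by extendability to a complete algebra and by a condition on monotone
sequences. The proof rests on the spectral space of the von Neumann
algebra generated by the conditional expectations. Vidmar developed this
spectral theory further \cite{Vi21}, and carried it over to type~I
factors in his proof \cite{Vi23} of the related conjecture of Araki and
Woods~\cite{AW}.

Here we prove Tsirelson's theorem in full, starting from the definitions
and from basic facts on projections and independence. The idea is to
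look at disjoint sequences instead of monotone ones. If a random
variable is not measurable with respect to the classical part of the
noise, then infinitely many disjoint pieces of the noise have influence
on it bounded away from zero. Each piece can be examined within a finite
subalgebra, and this makes the spectral space unnecessary.

\section{Main results}

\subsection{Definitions}

We use the framework of \cite{Ts14}, except that the real Hilbert space
$H=L_2(\Omega,\F,P)$ is not assumed separable. Subspaces are closed, and
projections are orthogonal.

Denote by $\La$ the set of sub-$\sigma$-fields of $\F$ that contain the
null sets, ordered by inclusion. In $\La$ the infimum ($\wedge$, $\inf$)
is the intersection, and the supremum ($\vee$, $\sup$) is the
$\sigma$-field generated by the union. We write $0$ for the trivial
$\sigma$-field and $1$ for $\F$. For $x\in\La$, let $H_x$ be the
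subspace of $x$-measurable functions and $Q_x=\Ex(\,\cdot\,|x)$ the
projection onto it.

\begin{definition}
A \emph{noise-type Boolean algebra} is a set $B\subset\La$ that is a
Boolean algebra under $\wedge,\vee,0,1$, and in which each $x$ is
independent of its complement $x'$. It is \emph{complete} if it contains
the infimum and the supremum, taken in $\La$, of each of its subsets.
\end{definition}

Throughout, $B$ denotes a noise-type Boolean algebra. Elements $x,y\in
B$ are \emph{disjoint} if $x\wedge y=0$.

\begin{definition}\label{def:chaos}
The \emph{first chaos space} and the \emph{stable $\sigma$-field} of $B$
are
\[
\Hi=\{f\in H: f=Q_xf+Q_{x'}f\text{ for all }x\in B\},
\qquad s=\sigma(\Hi).
\]
The algebra $B$ is \emph{classical} if $s=1$.
\end{definition}

\subsection{On Tsirelson's theorem}

\begin{theorem}[{Tsirelson \cite[Theorems~1.4 and~1.5]{Ts14}}]\label{main}
For a noise-type Boolean algebra $B$, each of the following conditions
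implies the other two:
\begin{itemize}
\item[\rm(a)] $B$ is classical;
\item[\rm(b)] $B$ is contained in a complete noise-type Boolean algebra
$\hat B$;
\item[\rm(c)] $(\sup_n x_n)\vee(\inf_n x_n')=1$ for every increasing
sequence $(x_n)$ in $B$.
\end{itemize}
In particular, every complete noise-type Boolean algebra is classical.
\end{theorem}

The theorem can also be stated in terms of the \emph{noise-type
completion} $C$ of \cite{Ts14}. Let $\Cl(B)$ be the set of all
$\sigma$-fields $\sup_m\inf_{n\ge m}x_n$ with $x_n\in B$. Then $C$
consists of those $x\in\Cl(B)$ for which some $y\in\Cl(B)$ satisfies
$x\wedge y=0$ and $x\vee y=1$.

\begin{corollary}[Tsirelson \cite{Ts14}]\label{completion}
Let $H$ be separable. Then $B$ is classical if and only if $C$ is a
complete noise-type Boolean algebra, and in this case $C=\Cl(B)$.
\end{corollary}

\subsection{On disjoint sequences}

For $x\in B$ we introduce the projection
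\[
\De_x=I-Q_{x'}.
\]
The norm $\|\De_xf\|$ measures the influence of $x$ on $f$: it is the
error of the best prediction of $f$ from the rest of the noise.

\begin{theorem}\label{formula}
For every noise-type Boolean algebra $B$ and every $f\in H$,
\begin{equation}\label{eq:formula}
\|f-Q_sf\|=\sup_{(d_n)}\,\limsup_{n\to\infty}\|\De_{d_n}f\|,
\end{equation}
where $(d_n)$ runs over all sequences of pairwise disjoint elements of
$B$.
\end{theorem}

Condition (c) easily implies that the right-hand side vanishes. Thus the
difficult implication (c)\,\imp\,(a) follows from the inequality
``$\le$'' in \eqref{eq:formula}. The opposite inequality is not needed
for Theorem~\ref{main}.

\begin{example}
In the nonclassical example of \cite[Section~1.2]{Ts14}, $\F$ is
generated by independent fair signs $\xi_1,\xi_2,\dots$, and $B$ by the
$\sigma$-fields $d_n=\sigma(\xi_n\xi_{n+1})$ and
$\sigma(\xi_n,\xi_{n+1},\dots)$. The $d_n$ are pairwise disjoint.
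Reversing the first $n$ signs preserves all events of $d_n'$ and sends
$\xi_1$ to $-\xi_1$. Hence $\De_{d_n}\xi_1=\xi_1$ for all $n$, and
\eqref{eq:formula} gives $Q_s\xi_1=0$.
\end{example}

\subsection{On the earlier proof}

Several ingredients are taken from \cite{Ts14}. The map $\Up$ of
Section~\ref{sec:ab}, and the argument for its independence property,
come from Section~6.1 there; we merely bypass the theory of the closure
and the completion. Proposition~\ref{degree} is a nonspectral form of
Propositions~7.8 and~7.9 there. The sparse random elements $X_n$ of
Section~\ref{sec:random}, with summable densities, are also Tsirelson's
(Sections~7.1 and~7.5 there).

The difference lies in the use of these random elements. In \cite{Ts14}
one fixes a point of the spectral space and follows the whole sequence
$X_1\vee\dots\vee X_n$ to its limit. This calls for a counting function
on the spectral space for each $x\in B$, additivity of these functions,
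and a diagonal choice of subalgebras serving countably many $x$ at once.
We fix a function $f$ and estimate, for each $n$ separately, the mean
influence on $f$ of the $n$th increment of that sequence. This mean is a
finite sum. Von Neumann algebras, measure class factorizations and the
topology on $\La$ then drop out of the proof.

The orthogonal decomposition in Section~\ref{sec:finite} is that of
Hoeffding \cite{Ho} and Efron and Stein \cite{ES}. Its connection with
noise stability is due to Benjamini, Kalai and Schramm \cite{BKS}.
Testing a set function on disjoint sequences is customary in the theory
of submeasures (see \cite{KR}). In that language, Theorem~\ref{formula}
shows that $f$ is $s$-measurable if and only if $x\mapsto\|\De_xf\|^2$
is \emph{exhaustive}.

\section{Preliminaries}

\subsection{Projections and independence}

The next two facts are standard.

\begin{fact}\label{monotone}
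{\rm(a)} Along a decreasing (increasing) net of subspaces of a Hilbert
space, the projections converge strongly to the projection onto the
intersection (the closure of the union).

{\rm(b)} If a family $(x_i)$ in $\La$ is directed upward and
$x=\sup_ix_i$, then $Q_{x_i}\to Q_x$ strongly, and a $\sigma$-field
independent of each $x_i$ is independent of $x$.
\end{fact}

\begin{fact}\label{tensor}
If $x_1,\dots,x_k\in\La$ are independent, then
$f_1\otimes\dots\otimes f_k\mapsto f_1\cdots f_k$ identifies the Hilbert
spaces $H_{x_1}\otimes\dots\otimes H_{x_k}$ and $H_{x_1\vee\dots\vee
x_k}$. For $u_i\le x_i$ and $f_i\in H_{x_i}$,
\begin{equation}\label{eq:tensor}
Q_{u_1\vee\dots\vee u_k}(f_1\cdots f_k)=(Q_{u_1}f_1)\cdots(Q_{u_k}f_k).
\end{equation}
\end{fact}

\begin{lemma}\label{indep}
{\rm(a)} If $u,v,w\in\La$ are independent, then $Q_{u\vee v}Q_{u\vee
w}=Q_u$, and therefore $(u\vee v)\wedge(u\vee w)=u$.

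{\rm(b)} If $z,v\in\La$ are independent, $u\le z$ and $u\vee v=1$, then
$u=z$.
\end{lemma}

\begin{proof}
(a) The products $fh$ with $f\in H_u$, $h\in H_w$ span $H_{u\vee w}$. By
\eqref{eq:tensor}, both $Q_{u\vee v}$ and $Q_u$ send $fh$ to $f\,\Ex h$.
Hence $Q_{u\vee v}Q_{u\vee w}=Q_uQ_{u\vee w}=Q_u$.

(b) The products $fh$ with $f\in H_u$, $h\in H_v$ span $H$, and
$Q_z(fh)=f\,\Ex h\in H_u$. Hence $H_z\subset H_u$.
\end{proof}

\subsection{The operators $\De_x$}

Pairwise disjoint $x_1,\dots,x_k\in B$ are independent, because
$x_{i+1}\vee\dots\vee x_k\le x_i'$ for each $i$. Lemma~\ref{indep}(a),
applied to $x\wedge y$, $x\wedge y'$ and $x'\wedge y$, gives
\begin{equation}\label{eq:commute}
Q_xQ_y=Q_{x\wedge y},\qquad\text{hence}\qquad
I-\De_{x\vee y}=(I-\De_x)(I-\De_y)
\end{equation}
for $x,y\in B$. In particular, all these projections commute. Further,
$\De_y\De_{y'}=I-Q_y-Q_{y'}+Q_0$, and $Q_0$ vanishes on $\Hi$ (take
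$x=0$ in Definition~\ref{def:chaos}). As $\De_1=I-Q_0$, we obtain
\begin{equation}\label{eq:chaos}
\Hi=\{f\in H:\ \De_1f=f,\ \ \De_y\De_{y'}f=0\text{ for all }y\in B\}.
\end{equation}

\section{The easy implications of Theorem \ref{main}}

\subsection{From (a) to (b)}\label{sec:ab}

By \eqref{eq:chaos} and commutativity, $\Hi$ is invariant under $Q_x$
for $x\in B$. The restrictions $q_x=Q_x|_{\Hi}$ satisfy
$q_xq_y=q_{x\wedge y}$, $q_{x'}=I-q_x$ and $q_0=0$.

Let $\Q$ be the closure of $\{q_x:x\in B\}$ in the strong operator
topology. Multiplication of contractions is jointly continuous in this
topology. Hence $\Q$ consists of commuting projections on $\Hi$, and is
a Boolean algebra with meet $pq$ and complement $I-q$. By
Fact~\ref{monotone}(a), together with any family $(q_i)$ it contains the
projection $\inf_iq_i$ onto the intersection of the ranges and the
projection $\sup_iq_i$ onto their closed span.

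Assume that $B$ is classical, and put $\Up(q)=\sigma(q\Hi)$ for
$q\in\Q$. Then
\begin{equation}\label{eq:sup}
\Up(0)=0,\qquad\Up(I)=1,\qquad\Up\Bigl(\sup_iq_i\Bigr)=\sup_i\Up(q_i).
\end{equation}
In particular, $\Up$ is increasing and $\Up(q)\vee\Up(I-q)=1$.

\begin{lemma}\label{up}
{\rm(a)} $\Up(q)$ is independent of $\Up(I-q)$ for every $q\in\Q$.

{\rm(b)} $\Up(q_x)=x$ for every $x\in B$.

{\rm(c)} $\Up(\inf_iq_i)=\inf_i\Up(q_i)$ for every family $(q_i)$ in
$\Q$.
\end{lemma}

\begin{proof}
(a) Let $f\in q\Hi$ and $g\in(I-q)\Hi$. Along a net $q_x\to q$, the
independent random variables $q_xf$ and $q_{x'}g$ converge in $L_2$ to
$f$ and $g$. Thus $\Ex e^{\mathrm i(f+g)}=\Ex e^{\mathrm if}\,\Ex
e^{\mathrm ig}$. Since $f$ and $g$ range over linear spaces, all joint
characteristic functions factorize.

(b) We have $\Up(q_x)\le x$ and $\Up(I-q_x)\le x'$. Apply
Lemma~\ref{indep}(b) with $z=x$ and $v=\Up(I-q_x)$.

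(c) For $p,q\in\Q$ the projections $pq$, $p-pq$, $q-pq$ are mutually
orthogonal. By (a), each of their three images under $\Up$ is
independent of the supremum of the other two. Lemma~\ref{indep}(a) and
\eqref{eq:sup} give $\Up(p)\wedge\Up(q)=\Up(pq)$.

We may therefore assume that the family $(q_i)$ is closed under finite
products. Put $q=\inf_iq_i$ and $z=\inf_i\Up(q_i)\ge\Up(q)$. By (a), $z$
is independent of each $\Up(I-q_i)$. These $\sigma$-fields are directed
upward, so $z$ is independent of their supremum $\Up(I-q)$. By
Lemma~\ref{indep}(b), $z=\Up(q)$.
\end{proof}

By \eqref{eq:sup} and Lemma~\ref{up}, the set $\hat B=\Up(\Q)$ is a
homomorphic image of a Boolean algebra, has independent complements,
contains $B$, and is closed under all suprema and infima. This proves
(b) of Theorem~\ref{main}.

\subsection{From (b) to (c)}

The $\sigma$-field $x=\sup_nx_n$ belongs to $\hat B$. Its complement in
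$\hat B$ satisfies $x'\le x_n'$ for all $n$. Hence
$x\vee\inf_nx_n'\ge x\vee x'=1$.

\section{The difficult implication of Theorem \ref{main}}

No assumption on $B$ is made before Section~\ref{sec:finish}.

\subsection{Functions of finite degree}

By a \emph{partition} we mean a finite sequence of pairwise disjoint
elements of $B$ with supremum $1$; zero terms are allowed. For a Boolean
subalgebra $b\subset B$ and $k\ge0$ we define the subspace
\[
M_k(b)=\{f\in H:\De_{x_0}\cdots\De_{x_k}f=0
\text{ for all partitions }(x_0,\dots,x_k)\text{ in }b\}.
\]
One may think of its elements as polynomials of degree at most $k$.

\begin{proposition}\label{degree}
$M_k(B)\subset H_s$ for every $k$.
\end{proposition}

\begin{proof}
We write $M_k=M_k(B)$ and use induction. The space $M_0=\ker\De_1$
consists of constants. Let $k\ge1$. For a partition
$\pi=(x_1,\dots,x_k)$, the projection
$\De_\pi=\De_{x_1}\cdots\De_{x_k}$ maps $M_k$ into itself, by
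commutativity. An element of $M_k$ orthogonal to all the subspaces
$\De_\pi M_k$ is annihilated by all $\De_\pi$, and so lies in
$M_{k-1}\subset H_s$. Thus it suffices to fix $\pi$ and $g\in\De_\pi
M_k$ and to show that $g\in H_s$.

For every $i$ and every $y\in B$,
\begin{equation}\label{eq:kill}
\De_{x_i}g=g,\qquad \De_{x_i\wedge y}\De_{x_i\wedge y'}g=0.
\end{equation}
Indeed, the first equality holds since $g=\De_\pi g$. It allows us to
insert the factors $\De_{x_j}$, $j\ne i$, in the second expression. The
resulting product corresponds to a partition with $k+1$ terms, and so
annihilates $g\in M_k$.

Identify $H$ with $H_{x_1}\otimes\dots\otimes H_{x_k}$. We have
$(x_i\wedge y)'=(x_i\wedge y')\vee\bigvee_{j\ne i}x_j$, and
$Q_{x_i\wedge y'}=Q_{y'}$ on $H_{x_i}$ by \eqref{eq:commute}. Hence, by
\eqref{eq:tensor}, $\De_{x_i\wedge y}$ acts as $\De_y$ on the $i$th
factor and as the identity on the others. Expand $g$ in an orthonormal
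basis of the product of the other factors, with coefficients $g_\alpha\in
H_{x_i}$. Then \eqref{eq:kill} says that $\De_1g_\alpha=g_\alpha$ and
$\De_y\De_{y'}g_\alpha=0$ for all $y\in B$. By \eqref{eq:chaos}, every
$g_\alpha$ belongs to $G_i=\Hi\cap H_{x_i}$.

So, for each $i$, projecting the $i$th factor onto $G_i$ leaves $g$
unchanged. Therefore $g\in G_1\otimes\dots\otimes G_k$. This space is
spanned by products of elements of $\Hi$, and hence lies in $H_s$.
\end{proof}

\subsection{A finite subalgebra}\label{sec:finite}

Let $b\subset B$ be a finite Boolean subalgebra and $\Atoms(b)$ the set
of its atoms. Since the projections $\De_a$ commute, every $f\in H$ is
the sum of the mutually orthogonal vectors
\[
f_S=\prod_{a\in S}\De_a\prod_{a\in\Atoms(b)\setminus S}(I-\De_a)\,f,
\qquad S\subset\Atoms(b).
\]
Say that $x\in b$ \emph{meets} $S$ if $a\le x$ for some $a\in S$. By
\eqref{eq:commute}, $I-\De_x$ is the product of $I-\De_a$ over the atoms
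$a\le x$. Hence $\De_xf_S=f_S$ if $x$ meets $S$, and $\De_xf_S=0$
otherwise. If $|S|\le k$, then $k+1$ disjoint elements cannot all meet
$S$, and so $f_S\in M_k(b)$. It follows that
\begin{equation}\label{eq:finite}
\|\De_xf\|^2=\sum_{S:\,x\text{ meets }S}\|f_S\|^2,
\qquad
\dist\bigl(f,M_k(b)\bigr)^2\le\sum_{|S|>k}\|f_S\|^2.
\end{equation}

\subsection{A random disjoint sequence}\label{sec:random}

\begin{proposition}\label{key}
For every $f\in H$ and $\eps\in(0,1)$ there exist pairwise disjoint
$d_1,d_2,\ldots\in B$ such that
\[
\limsup_n\|\De_{d_n}f\|^2\ge(1-\eps)^3\|f-Q_sf\|^2.
\]
\end{proposition}

\begin{proof}
Put $\delta=\|f-Q_sf\|$ and $p_n=2^{-n}\eps$, and take integers $k_n$
with $(1-p_n)^{k_n}\le\eps$.

The finite subalgebras $b\subset B$ are directed by inclusion and cover
$B$. For fixed $k$, the spaces $M_k(b)$ decrease to $M_k(B)$. By
Fact~\ref{monotone}(a), $\dist(f,M_k(b))$ increases to
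$\dist(f,M_k(B))$, which is at least $\delta$ by
Proposition~\ref{degree}. So we can choose finite subalgebras
$b_1\subset b_2\subset\cdots$ with
\begin{equation}\label{eq:choice}
\dist\bigl(f,M_{k_n}(b_n)\bigr)^2\ge(1-\eps)\delta^2
\qquad\text{for all }n.
\end{equation}

On an auxiliary probability space, with probability $\mathbf P$ and
expectation $\mathbf E$, select each atom of $b_n$ with probability
$p_n$, independently for all atoms and all $n$. Let $X_n\in b_n$ be the
supremum of the atoms selected at step $n$, and put
\[
D_n=X_n\wedge X_1'\wedge\dots\wedge X_{n-1}'\in b_n.
\]
The elements $D_n$ are pairwise disjoint. We claim that
\begin{equation}\label{eq:hit}
\mathbf P(D_n\text{ meets }S)\ge(1-\eps)^2
\qquad\text{whenever }S\subset\Atoms(b_n),\ |S|>k_n.
\end{equation}
Indeed, $X_n$ meets $S$ with probability $1-(1-p_n)^{|S|}\ge1-\eps$.
Condition on a value of $X_n$ that meets $S$, and fix $a\in S$ with
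$a\le X_n$. For $j<n$ the atom $a$ lies below exactly one atom of $b_j$,
and $a\le X_j'$ unless that atom is selected at step $j$. Hence $a\le
D_n$ with conditional probability at least $1-\sum_{j<n}p_j\ge1-\eps$.
This proves \eqref{eq:hit}.

Combining \eqref{eq:finite} for $b=b_n$ with \eqref{eq:hit} and
\eqref{eq:choice}, we get for every $n$
\[
\mathbf E\|\De_{D_n}f\|^2
=\sum_S\mathbf P(D_n\text{ meets }S)\,\|f_S\|^2
\ge(1-\eps)^2\sum_{|S|>k_n}\|f_S\|^2
\ge(1-\eps)^3\delta^2.
\]
Since $\|\De_{D_n}f\|\le\|f\|$, Fatou's lemma gives
$\mathbf E\limsup_n\|\De_{D_n}f\|^2\ge(1-\eps)^3\delta^2$. Thus some
realization of $(D_n)$ is as required.
\end{proof}

\subsection{From (c) to (a)}\label{sec:finish}

Assume (c), and let $d_1,d_2,\ldots\in B$ be pairwise disjoint. Put
$x_n=d_1\vee\dots\vee d_n$ and $z=\inf_nx_n'$. By (c), the
$\sigma$-fields $x_n\vee z$ increase to $1$. Also, $x_n\le d_{n+1}'$ and
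$z\le x_{n+1}'\le d_{n+1}'$. Therefore, by Fact~\ref{monotone}(b),
\[
\|\De_{d_{n+1}}f\|\le\|f-Q_{x_n\vee z}f\|\to0
\qquad\text{for every }f\in H.
\]
Proposition~\ref{key} now shows that $f=Q_sf$ for every $f\in H$, that
is, $s=1$. Theorem~\ref{main} is proved; for its last assertion take
$\hat B=B$. \qed

\section{Two supplements}

\subsection{The opposite inequality; proving Theorem \ref{formula}}

Proposition~\ref{key} gives ``$\le$'' in \eqref{eq:formula}. For
``$\ge$'' it suffices to show that $\De_{d_n}h\to0$ whenever $h\in H_s$
and the $d_n\in B$ are pairwise disjoint, since
$\|\De_{d_n}f\|\le\|f-Q_sf\|+\|\De_{d_n}Q_sf\|$.

The projections $q_{d_n}$ on $\Hi$ are mutually orthogonal. Hence
$Q_{d_n'}g=g-q_{d_n}g\to g$ for $g\in\Hi$. Let
$h=\varphi(g_1,\dots,g_m)$, where $g_1,\dots,g_m\in\Hi$ and $\varphi$ is
bounded and Lipschitz. The functions
$\varphi(Q_{d_n'}g_1,\dots,Q_{d_n'}g_m)$ are $d_n'$-measurable and
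converge to $h$ in $H$, so $\De_{d_n}h\to0$. Such $h$ are dense in
$H_s$, and $\|\De_{d_n}\|\le1$. \qed

\subsection{The completion; proving Corollary \ref{completion}}

We have $B\subset C$. So, if $C$ is a complete noise-type Boolean
algebra, then $B$ is classical by Theorem~\ref{main}.

Conversely, let $B$ be classical and $\hat B=\Up(\Q)$ as in
Section~\ref{sec:ab}. Completeness gives $\Cl(B)\subset\hat B$. It
remains to prove the opposite inclusion, for then all elements of
$\Cl(B)$ are complemented and $C=\Cl(B)=\hat B$.

Let $q\in\Q$, and let $(g_j)$ be a dense sequence in $\Hi$. Choose
$x_n\in B$ with $\|(q_{x_n}-q)g_j\|\le2^{-n}$ for $j\le n$. The
symmetric differences $(q_{x_n}-q)^2$ belong to $\Q$, and their suprema
$r_m=\sup_{n\ge m}(q_{x_n}-q)^2$ satisfy $\|r_mg_j\|^2\le\sum_{n\ge
m}4^{-n}$ for $j\le m$. Thus $r_m\to0$ strongly. For $n\ge m$ we have
$q_{x_n}(I-r_m)=q(I-r_m)$, and hence
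\[
\Bigl(\inf_{n\ge m}q_{x_n}\Bigr)(I-r_m)=q(I-r_m).
\]
Letting $m\to\infty$, we get $q=\sup_m\inf_{n\ge m}q_{x_n}$. By
\eqref{eq:sup} and Lemma~\ref{up}, $\Up(q)=\sup_m\inf_{n\ge
m}x_n\in\Cl(B)$. \qed

\end{document}
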